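\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage{hyperref}
\addtokomafont{disposition}{\rmfamily}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{setting}[theo]{Setting}

\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
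\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ca}{\mathcal C^{\mathrm{alg}}}

\title{Parametrised cobordism categories and\\hermitian K-theory of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cobordism category of bundles of $d$-manifolds over a finite graph $Y$; for $Y=S^1$ this is the cobordism category of manifolds with a diffeomorphism. For $d\ge10$ we determine its classifying space in degrees up to about $d/2$: it is a pullback of the space of maps from $Y$ to the Madsen--Tillmann space and a Grothendieck--Witt space of $Y$-families of Poincar\'e objects. For framed manifolds over the circle we deduce the rational homotopy groups in this range, in terms of signatures and Borel classes indexed by algebraic units.

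\medskip\noindent\footnotesize
\textbf{Key words.} cobordism category, bordism of diffeomorphisms, Grothendieck--Witt theory, parametrised surgery, embedding calculus.\\
\textbf{2020 MSC.} 57R90, 57R65, 19G38, 55P47, 57R40.
\end{abstract}

\section{Introduction}

Let $\theta$ be a vector bundle of rank $d$ over a space $B$. The theorem of Galatius, Madsen, Tillmann, and Weiss \cite{GMTW} identifies the classifying space $|\Cob_\theta|$ of the cobordism category of $d$-manifolds with $\theta$-structure with $\Omega^{\infty-1}\MT\theta$.

Given a space $Y$, there is also a \emph{parametrised} cobordism category $\Cob_\theta(Y)$, whose objects and morphisms are bundles of $(d-1)$- and $d$-manifolds over $Y$. Bundles over the circle are mapping tori, so $\Cob_\theta(S^1)$ is the cobordism category of manifolds with a diffeomorphism. The fibrewise Pontryagin--Thom construction gives a \emph{coassembly map}
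\[|\Cob_\theta(Y)|\longrightarrow\map(Y,\Omega^{\infty-1}\MT\theta),\]
but this is in general far from being an equivalence. The homotopy type of its source was left open by Raptis and Steimle \cite{RS}. The case $Y=S^1$ is the problem behind the work of Bianchi, Kranhold, and Reinhold \cite{BKR} on free loop spaces of moduli spaces of surfaces.

In this article we solve this problem for high-dimensional manifolds, in degrees up to about half the dimension. In this range, the failure of coassembly is purely algebraic.

\paragraph{Results}
Assume that $B$ is simply connected and of finite type; for instance, $B=B\mathrm{SO}(d)$ gives oriented manifolds and $B=*$ gives framed ones. Let $\cP$ be the category of finite parametrised spectra over $B$, with the visible Poincar\'e structure $\Psi$ determined by $\theta$, and let $\cP^Y$ be the Poincar\'e category of $Y$-families in $\cP$. An object of $\cP^{S^1}$ is thus an object of $\cP$ with an automorphism. We write $\GW$ for the Grothendieck--Witt spectrum of \cite{CDH2}.

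\begin{theo}\label{theo:main}
Let $d\ge10$, let $n=\lfloor d/2\rfloor$, and let $Y$ be a finite connected graph. Then the following square is $(n-5)$-cartesian:
\[\begin{tikzcd}
{|\Cob_\theta(Y)|}\ar[r]\ar[d] & \Omega^{\infty-1}\GW(\cP^Y)\ar[d]\\
{\map(Y,\Omega^{\infty-1}\MT\theta)}\ar[r] & {\map(Y,\Omega^{\infty-1}\GW(\cP)).}
\end{tikzcd}\]
\end{theo}

The statement is integral. It makes no claim about higher degrees or about bases of dimension at least $2$.

The right-hand side is accessible to computation. For an algebraic unit $u\in\mathbb C$, let $G_k(u)$ be the real vector space with one generator for each condition that holds in the relevant row of the following table.
\begin{center}
\begin{tabular}{l|l|l}
 & signature & Borel class\\\hline
$u=\pm1$ & $k+d\equiv0\bmod4$ & $d$ odd and $k\equiv1\bmod 4$\\
$|u|=1$, $u\notin\R$ & $k+d$ even & $d$ odd and $k$ odd\\
$|u|\ne1$, $u\in\R$ & never & $k\equiv1\bmod4$\\
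$|u|\ne1$, $u\notin\R$ & never & $k$ odd
\end{tabular}
\end{center}
Let $[u]$ be the orbit of $u$ under complex conjugation and inversion.

\begin{theo}\label{theo:rational}
Let $2\le k\le n-7$. For framed manifolds there is an exact sequence
\[0\to G_{k+2}(1)\to\pi_{k+1}|\Cob^{\mathrm{fr}}_d(S^1)|\otimes\R\to\bigoplus_{[u]\ne[1]}G_k(u)\to0,\]
whose $[u]$-component records the signature and the Borel class of the generalised $u$-eigenspace of the monodromy on homology. For every $\theta$ as above, these invariants are defined on $\pi_{k+1}|\Cob_\theta(S^1)|\otimes\R$ and are jointly surjective on the kernel of coassembly.
\end{theo}

In particular, for oriented manifolds of even dimension the kernel of coassembly has infinite rank in every degree from $3$ to $n-6$.

The proof of Theorem~\ref{theo:main} has two parts. First, we perform surgery up to the middle dimension in families over $Y$, both geometrically and algebraically: see Theorem~\ref{theo:surgery}. One cannot use spheres as surgery data, since the monodromy need not preserve any finite set of them. We use invariant handlebodies instead, and replace explicit surgery moves by a comparison of a cartesian and a cocartesian fibration.

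Second, we show that on highly connected manifolds the functor from geometric to algebraic cobordisms is, in a range, a fibration with locally constant fibre: see Proposition~\ref{prop:fibration}. This property survives taking maps out of $Y$, so the fibre itself never has to be identified.

\paragraph{Related work}
The group $\pi_0|\Cob_\theta(S^1)|$ is a bordism group of diffeomorphisms. In high dimensions it was computed by Kreck \cite{Kreck} and Quinn \cite{Quinn}, and Ranicki \cite{Ranicki} expressed the answer through the L-theory of automorphisms. Theorem~\ref{theo:main} is a space-level version of these results; we are not aware of an earlier determination of higher homotopy groups for $d\ge3$. In dimension $2$, the main result of \cite{BKR} computes the group completion of a monoid mapping to $\Cob_2(S^1)$. For actions of finite groups, the equivariant cobordism category was determined by Galatius and Sz\H ucs \cite{GS}.

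The use of visible hermitian K-theory to describe automorphisms of manifolds is due to Weiss and Williams \cite{WW}. A functor from geometric to algebraic cobordisms is announced in \cite{CDH2}; we construct the version that we need. For $Y=*$, surgery in cobordism categories is due to Galatius and Randal-Williams \cite{GRW}, and in the algebraic setting to Hebestreit and Steimle \cite{HS}. The fibrations in our argument are modelled on Steimle's additivity theorem \cite{Steimle}. The handle induction in Section~\ref{sec:compare} is that of embedding calculus \cite{GWe,GK}, which Krannich and Kupers \cite{KK} have combined with bordism categories in a different way.

\paragraph{Outline}
In Section~\ref{sec:cats} we introduce the two cobordism categories and the functor between them. Section~\ref{sec:surgery} contains the surgery arguments. In Section~\ref{sec:compare} we compare highly connected geometric and algebraic cobordisms and prove Theorem~\ref{theo:main}. Theorem~\ref{theo:rational} is proved in Section~\ref{sec:rational}.

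\section{Geometric and algebraic cobordism categories}\label{sec:cats}

\subsection{Conventions on cubes and connectivity}

Categories are $\infty$-categories, presented by Segal spaces $\cC_\bullet$ which need not be complete; completion does not change the realisation $|\cC|$. We write $\cC^Y$ for the Segal space $\map(Y,\cC_\bullet)$. All limits, colimits, and fibres are homotopical. A map of spaces is $k$-connected if its fibres are $(k-1)$-connected, and a map of spectra is $k$-connected if its fibre is $k$-connective.

\begin{setting}
Throughout, $d\ge10$ and $n=\lfloor d/2\rfloor$, the space $B$ is simply connected of finite type with basepoint $b$, and $Y$ is a finite connected graph, possibly a point. A \emph{family} is a bundle over $Y$, and connectivity conditions on families are meant fibrewise.
\end{setting}

We use two properties of $Y$. A fibration over $Y$ has a section as soon as some path component of the fibre is invariant under monodromy. Moreover, passing to spaces of sections lowers connectivity by at most $1$.

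Our cubes are contravariant functors $S\mapsto X_S$ on subsets of $\underline r=\{1,\dots,r\}$, and we freely use the basic properties of $k$-cartesian cubes from \cite[\S1]{Goo}. We call a cube \emph{ample} if $X_\emptyset\simeq*$ and $X_S\to\lim_{S'\subsetneq S}X_{S'}$ is surjective on $\pi_0$ for each $S\ne\emptyset$. The following is a special case of \cite[Thm.\,2.6]{Goo}.

\begin{lem}\label{lem:ample}
If $X$ is an ample $r$-cube, then $\colim_{S\ne\emptyset}X_S$ is $(r-2)$-connected.
\end{lem}

\begin{theo}[{\cite[Thms.\,B and E]{GK}}]\label{theo:GK}
Let $N$ be a manifold of dimension $m\ge4$. Let $Q_i$ be compact manifold triads of handle dimension $q_i$ relative to $\partial_0Q_i$, with the $\partial_0Q_i$ disjointly embedded in $\partial N$.
\begin{enumerate}
\item For $r\ge2$, the $r$-cube $S\mapsto\Emb(\coprod_{i\in S}Q_i,N)$ is $(3-m+\sum_i(m-q_i-2))$-cartesian.
\item If $Q_2\subset N$ is embedded, then the square comparing $\Emb(Q_1,N\smallsetminus Q_2)\to\Emb(Q_1,N)$ with the corresponding map of mapping spaces is $(2m-2q_1-q_2-3)$-cartesian.
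\end{enumerate}
\end{theo}

Part~(1) also holds for embeddings preserving a tangential structure, because the spaces of tangential structures form a cartesian cube. If $2q_i+2\le m$ for all $i$, then the cube in (1) is $1$-cartesian. Its version for families is therefore $0$-cartesian.

\subsection{The geometric category}

Let $\cC=\Cob_\theta$. A $p$-simplex of $\cC$ is a $d$-manifold $W\subset\R\times\R^\infty$, proper over $\R$ and considered near $[a_0,a_p]\times\R^\infty$, which is cylindrical near given levels $a_0\le\dots\le a_p$ and carries a bundle map $TW\to\theta$. We write $W_{ik}$ for the part between $a_i$ and $a_k$. By definition, $\Cob_\theta(Y)=\cC^Y$.

By isotopy extension, the space of morphisms from $V$ to $W$ in the slice category $\cC_{M/}$ is the space $\Emb^\theta_M(V,W)$ of $\theta$-embeddings relative to $M$ which avoid the outgoing boundary. Such a morphism has a \emph{complement} $U$, with $W\simeq U\circ V$. We write $F_W$ for the fibre of $W\to B$ over $b$, and we say that $W$ is \emph{$k$-connected over $B$} if $W\to B$ is $k$-connected.

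\subsection{The algebraic category}

Let $\cP$ be the category of compact objects in $\mathrm{Fun}(B,\mathrm{Sp})$. A finite complex $X$ over $B$ has a fibrewise suspension spectrum $C(X)\in\cP$, with $C(X)_b=\Sigma^\infty_+F_X$, and an \emph{augmentation} $C(X)\to\bS_B$ to the constant sphere spectrum. We call $e^p=\Sigma^pC(b)$ a \emph{$p$-cell}, so that $\hom(e^p,T)=\Sigma^{-p}T_b$.

By our assumptions on $B$, the groups $\pi_iT_b$ are finitely generated for $T\in\cP$. Moreover, $T$ has a finite cell structure which is minimal for its integral homology, as for simply connected complexes.

Let $\xi=S^{-\theta}$ and let $\Delta$ be the diagonal of $B$. The visible Poincar\'e structure \cite[\S4.4]{CDH1} is the pullback
\[\Psi^{\mathrm v}(L)=\hom(L\boxtimes L,\Delta_!\xi)^{hC_2}\times_{\hom(L\boxtimes L,\Delta_!\xi)^{tC_2}}\hom(L,\xi).\]
We use it in the form $\Psi(T)=\Psi^{\mathrm v}(T\otimes\xi)$. This is a $2$-excisive functor with bilinear part $\beta(T,T')=\hom(T,T'^\vee)$, for a duality satisfying $(e^p)^\vee\simeq e^{d-p}$. In particular, $\beta(e^p,e^q)$ is $(d-p-q)$-connective. There is a fibre sequence
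\begin{equation}\label{eq:linear}
\beta(T,T)_{hC_2}\longrightarrow\Psi(T)\longrightarrow\hom(T,\bS_B),
\end{equation}
and the image of a form on the right is its \emph{linear part}.

Let $\Ca=\Cob(\cP,\Psi)$ be the algebraic cobordism category of \cite{CDH2}, so that $|\Ca|\simeq\Omega^{\infty-1}\GW(\cP)$. Its $p$-simplices are diagrams $(X_{ik})_{0\le i\le k\le p}$ of composable spans in $\cP$, with a non-degenerate form in $\lim\Omega^\infty\Sigma\Psi(X_{ik})$. We give $\cP^Y=\mathrm{Fun}(Y,\cP)$ the Poincar\'e structure $\Psi^Y=\lim_Y\Psi$, with bilinear part $\beta^Y$; its cobordism category is $(\Ca)^Y$.

We write the span underlying an algebraic morphism $W\colon M\to N$ as
\[C(M)^\vee\longleftarrow C(W)^\vee\longrightarrow C(N)^\vee.\]
This defines a cospan $C(M)\to C(W)\leftarrow C(N)$, with cofibres $C(W,M)$ and $C(W,N)$. Non-degeneracy gives $C(M)^\vee\simeq\Sigma C(M)$ and $C(W,M)^\vee\simeq C(W,N)$, and it identifies the pushout of the span with $\Sigma C(W)$. Hence the linear part of the form is an augmentation $C(W)\to\bS_B$, and the form induces an \emph{intersection form} $q_W\in\Omega^\infty\Psi(C(W))$ with this linear part. We say that $W$, or $M$, is \emph{$k$-connected over $B$} if its augmentation is $k$-connected.

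We use algebraic surgery \cite[\S2.4]{CDH2} in the following form, for $\cP$ as well as for $\cP^Y$.

\begin{prop}\label{prop:algsurg}
The functor $W\mapsto C(W,M)$ identifies $\Ca_{M/}$ with the category of \emph{surgery data} on $M$: these are maps $T\to\Sigma C(M)$ together with a nullhomotopy of the pulled-back form in $\Omega^\infty\Sigma\Psi(T)$.
\end{prop}

In particular, every map $T\to C(W,M)$ \emph{spans} a cobordism $V$ with a morphism $V\to W$ in $\Ca_{M/}$. If $U$ is its complement, then $C(U)\to C(W)$ has cofibre $T^\vee$.

\subsection{The comparison functor}

\begin{constr}\label{constr:Phi}
For a point $x\in B$, the spectrum $\Psi(C(x)^\vee)$ is the pullback of
\[(\Sigma^\infty_+\Omega_xB\otimes\xi_x)^{hC_2}\longrightarrow(\Sigma^\infty_+\Omega_xB\otimes\xi_x)^{tC_2}\longleftarrow\xi_x.\]
The right map is induced by the constant loop and factors through the left one. This gives a map $\xi_x\to\Psi(C(x)^\vee)$, natural in $x$. The Thom spectrum $X^{-\theta}$ is the colimit of $\xi$ over $X$, so we obtain a natural map
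\[\sigma_X\colon X^{-\theta}\longrightarrow\Psi(C(X)^\vee)\]
for finite complexes $X$ over $B$; this is the visible signature of \cite{WW,CDH1}. Its bilinear part $X^{-\theta}\to\hom(C(X)^\vee,C(X))$ is the cap product, and its linear part is the cap product followed by the augmentation. Indeed, both statements hold naturally for points.

Now let $W\in\cC_p$. Pontryagin--Thom collapse gives maps $[a_i,a_k]\to\Omega^\infty\Sigma W_{ik}^{-\theta}$ which are compatible with inclusions of intervals, hence a point of $\lim\Omega^\infty\Sigma W_{ik}^{-\theta}$. Applying $\sigma$, we obtain a form on the diagram $(C(W_{ik})^\vee)$. It is non-degenerate by Poincar\'e--Lefschetz duality, as equivalences in $\cP$ are detected in homology. The construction commutes with simplicial operators and defines a functor
\[\Phi\colon\cC\longrightarrow\Ca.\]
\end{constr}

By construction, the augmented cospan of $\Phi W$ is the cospan $C(M)\to C(W)\leftarrow C(N)$ of suspension spectra, with its usual augmentation. We often omit $\Phi$ from the notation. The square in Theorem~\ref{theo:main} is formed by $\Phi$ and the coassembly maps $|\cD^Y|\to\map(Y,|\cD|)$ for $\cD=\cC$ and $\cD=\Ca$.

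\section{Surgery over a graph}\label{sec:surgery}

\begin{defi}
Let $\cG\subset\cC$ be the subcategory of those objects and those morphisms $W\colon M\to N$ which are $(n-1)$-connected over $B$, where we also require $N\to W$ to be $(n-1)$-connected. Let $\cK\subset\Ca$ be defined by the same conditions, applied to augmented cospans. Then $\Phi$ restricts to a functor $\cG\to\cK$.
\end{defi}

The aim of this section is the following result.

\begin{theo}\label{theo:surgery}
The map $|\cG^Y|\to|\cC^Y|$ is $(n-2)$-connected, and $|\cK^Y|\to|(\Ca)^Y|$ is an equivalence.
\end{theo}

\subsection{Invariant handlebodies}

Let $i\ge1$ and $m\ge2i+2$. Let $X$ be a connected space with a vector bundle of rank $m$, and let $K$ be a non-empty compact $m$-manifold with a bundle map from $TK$ to it. Assume that $K$ is connected if $i\ge2$. Fix a part $\partial_+K$ of the boundary such that $\partial_+K\to K$ is $i$-connected.

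An \emph{$i$-handlebody on $K$} is a manifold $Z$ obtained by attaching $i$-handles to $\partial_+K$, together with an extension of the bundle map. We call it \emph{complete} if every map $(D^i,S^{i-1})\to(X,K)$ can be deformed into $Z$ relative to its boundary.

Complete handlebodies exist when $\pi_i(X,K)$ is finitely generated. This will hold in all our applications: $K$ will be a union of discs or a thickened wedge of $(i-1)$-spheres, and $X$ will be $B$ or a compact manifold, simply connected if $i\ge2$. The next lemma is a version of Reidemeister--Singer stabilisation.

\begin{lem}\label{lem:invariant}
Let $(X,K)$ vary in a family over $Y$, and suppose that the fibre admits a complete $i$-handlebody. Then there is a family of complete $i$-handlebodies on $K$. If $X$ is a family of $m$-manifolds with their tangent bundles and $K\subset X$ has handle dimension at most $i$, then this family can be embedded in $X$.
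\end{lem}
\begin{proof}
By general position, and because $\mathrm O(m)/\mathrm O(m-i)$ is $i$-connected, isotopy classes of $i$-handles on $K$ correspond bijectively to homotopy classes of maps $(D^i,S^{i-1})\to(X,K)$. The same holds with $K$ replaced by any $i$-handlebody on $K$.

Let $Z$ and $Z'$ be complete, with the same number $s$ of handles. We make their attaching regions disjoint and form $Z\cup_KZ'$. The manifold $Z$ is connected, and the cores of the handles of $Z'$ are trivial in $(X,Z)$. Hence $Z\cup_KZ'$ is isomorphic, relative to $K$ and over $X$, to the manifold $Z^+$ obtained from $Z$ by attaching $s$ trivial handles. By symmetry, $Z^+\cong Z'^+$.

Taking for $Z'$ the image of $Z$ under any monodromy, we see that the isomorphism class of $Z^+$ is invariant. So $Z^+$ extends to a family. For the last claim, immersion theory and general position show that the map from embeddings of $Z^+$ relative to $K$ to bundle maps is $(m-2i-1)$-connected. It is therefore $1$-connected, and sections over $Y$ lift.
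\end{proof}

The case $i=0$ has a simpler analogue. Every family of compact manifolds contains a subfamily with one disc in each component of each fibre, since the space of such choices in a fibre is connected.

\subsection{Walls}

Put $r=n+2$. A \emph{wall} in a cobordism is an embedded strip $D^{d-1}\times I$, with its constant $\theta$-structure at $b$, running from the incoming to the outgoing boundary. Let $\cA$ be the version of $\cC^Y$ in which objects carry $r$ disjoint discs, and morphisms carry $r$ disjoint walls joining them. Deleting the walls, we may regard morphisms as cobordisms with side boundary $P\times I$, where $P$ consists of $r$ copies of $S^{d-2}$.

Let $Q$ be a family of $(d-1)$-dimensional cobordisms starting at $P$. Gluing $Q\times I$ to the side boundary defines a functor, and a cobordism between two such families, relative to the boundary, defines a natural transformation. Gluing the reflected cobordism $\bar Q$ is a right adjoint, with unit and counit obtained by bending $Q\times I$.

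The functor $\cA\to\cC^Y$ which forgets the walls is of this form, with $Q$ a union of discs. Hence
\begin{equation}\label{eq:walls}
|\cA|\simeq|\cC^Y|.
\end{equation}

\begin{defi}
For $0\le j\le n-1$, let $\cA_j\subset\cA$ consist of the objects and morphisms which are $j$-connected over $B$. Let $\cA_j^+\subset\cA_j$ consist of all objects, and of those morphisms $W\colon M\to N$ for which $N\to W$ is $j$-connected.
\end{defi}

Then $\cA_0=\cA$, and $\cA_{j+1}$ is the full subcategory of $\cA_j^+$ on the objects which are $(j+1)$-connected over $B$.

\subsection{Surgery on morphisms}

\begin{prop}\label{prop:morphisms}
For $0\le j\le n-1$, the map $|\cA_j^+|\to|\cA_j|$ induces isomorphisms on $\pi_k$ for $k\le r-2$.
\end{prop}
\begin{proof}
Let $W\colon M\to N$ be a morphism of $\cA_j$. A \emph{datum} at the $a$-th wall is a subfamily $V_a\subset W$ which is obtained from that wall by attaching $j$-handles to its side, and which avoids the other walls. For $S\subseteq\underline r$, an \emph{$S$-system} is a tuple $(V_a)_{a\in S}$ of disjoint data. For $R\subseteq S$, we say that $V_R=\bigcup_{a\in R}V_a$ \emph{generates} if $N\cup V_R\to W$ is $j$-connected.

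Systems can be composed by stacking, and this preserves generation. For $\emptyset\ne R\subseteq S$ we obtain three categories
\[\cE_S\subseteq\cD_S\subseteq\cD_S^R.\]
They have the same objects as $\cA_j$, and their morphisms are morphisms of $\cA_j$ with an $S$-system. In $\cE_S$ the underlying morphism lies in $\cA^+_j$, in $\cD_S$ each $V_a$ generates, and in $\cD^R_S$ the union $V_R$ generates.

\medskip\noindent\emph{Step 1: the maps $\colim_{S\ne\emptyset}|\cE_S|\to|\cA_j^+|$ and $\colim_{S\ne\emptyset}|\cD_S|\to|\cA_j|$ are $(r-1)$-connected.}

Every morphism of $\cA_j$ has a generating datum at each wall. For $j=0$, add a disc in each component. For $j\ge1$, Lemma~\ref{lem:invariant} gives a datum $V_a$ such that $\pi_jV_a\to\pi_jW$ is onto. This datum generates, because $N\to W$ induces isomorphisms on $\pi_i$ for $i<j$.

Next, fix $W$ and consider the cube of spaces of systems in $W$ whose members all generate. It maps to the cartesian cube of tuples of abstract data, and the fibres are cubes of families of embeddings, restricted to certain components of each datum. Since $2j+2\le d$, Theorem~\ref{theo:GK} shows that the cube is ample.

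The fibre of $(\cD_S)_p\to(\cA_j)_p$ is a product of $p$ such spaces, and a product of ample cubes is ample. By Lemma~\ref{lem:ample}, the second map is $(r-1)$-connected in each simplicial degree, hence also after realisation. The same argument applies to the first map, since every datum in a morphism of $\cA_j^+$ generates.

\medskip\noindent\emph{Step 2: the inclusion $|\cE_S|\to|\cD_S^R|$ is an equivalence.}

Let $\cX$ be the monoid of abstract data under stacking, and regard $\cX^R$ as a category with one object. Recording $V_R$ gives functors from $\cE_S$ and from $\cD^R_S$ to $\cX^R$. Both have fibre $\cE_{S\smallsetminus R}$, and the inclusion is the identity on this fibre.

Let $V\in\cX^R$, and let $Q$ be its side boundary, extended by cylinders at the other walls. A morphism $L\to N$ over $V$ is determined by the complement of $V$ and the walls. This complement is a nullbordism of $L^\circ\cup Q\cup N^\circ$, where ${}^\circ$ denotes deletion of the $r$ discs, and it contains the remaining data. Taking product nullbordisms, we obtain morphisms over $V$
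\[W_\lambda\colon M\longrightarrow\lambda_VM\qquad\text{and}\qquad W_\rho\colon\rho_VN\longrightarrow N,\]
where $\lambda_V$ and $\rho_V$ are the functors which glue $Q$ and $\bar Q$. Composing with $W_\lambda$ or $W_\rho$ only changes how the boundary of a nullbordism is subdivided. Thus, if no connectivity conditions are imposed, $W_\lambda$ is cocartesian and $W_\rho$ is cartesian, as in \cite{Steimle}.

We check the conditions. As manifolds, $W_\lambda$ and $W_\rho$ are cylinders on $M$ and $N$ with $j$-handles attached. So the inclusions $\lambda_VM\to W_\lambda$ and $\rho_VN\to W_\rho$ are $(d-j-1)$-connected, hence $(j+1)$-connected. In particular $W_\lambda$ lies in $\cE_S$. Also $W_\rho$ lies in $\cD_S^R$, because it deformation retracts onto $N\cup V$.

Moreover, for any composable $W'$, the inclusions $W'\to W'\circ W_\lambda$ and $W'\to W_\rho\circ W'$ are $(j+1)$-connected. It follows that $W'\circ W_\lambda$ lies in $\cE_S$ if and only if $W'$ does. If $W'$ carries the system $V'$, then $\rho_VN\cup V'_R\to W_\rho\cup V'_R$ is also $(j+1)$-connected. So $W_\rho\circ W'$ lies in $\cD^R_S$ if and only if $W'$ does. We conclude that $\cE_S\to\cX^R$ is a cocartesian fibration with transport $\lambda_V$, and that $\cD^R_S\to\cX^R$ is a cartesian fibration with transport $\rho_V$.

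Forgetting $V$, the morphisms $W_\lambda$ form a natural transformation $\mathrm{id}\Rightarrow\lambda_V$ of functors on $\cE_{S\smallsetminus R}$. The unit $\mathrm{id}\Rightarrow\rho_V\lambda_V$ also lies in $\cE_{S\smallsetminus R}$. Indeed, $Q$ is built from either end by attaching cells of dimension at least $j$, so the unit is built from its outgoing boundary by attaching cells of dimension at least $j+1$. Therefore $|\lambda_V|$ and $|\rho_V|$ are equivalences. By Quillen's Theorem~B, both $|\cE_S|$ and $|\cD^R_S|$ have fibre $|\cE_{S\smallsetminus R}|$ over $|\cX^R|$, and Step~2 follows.

\medskip\noindent\emph{Step 3: conclusion.}

The category $\cD^R_S$ is functorial for enlarging $R$ and shrinking $S$. The pairs $R\subseteq S$ thus form a twisted arrow category, whose projection to the poset of all $S\ne\emptyset$ is cofinal. Taking colimits over it, we obtain maps
\[\colim|\cE_S|\xrightarrow{\ f\ }\colim|\cD_S|\xrightarrow{\ g\ }\colim|\cD_S^R|\xrightarrow{\ h\ }|\cA_j|.\]
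By Step~2, $gf$ is an equivalence. By Step~1, $hg$ is an isomorphism on $\pi_k$ for $k\le r-2$. In these degrees $g$ is therefore surjective and injective, so $hgf$ is an isomorphism. The other half of Step~1 identifies $hgf$ in these degrees with $|\cA^+_j|\to|\cA_j|$.
\end{proof}

\subsection{Surgery on objects}

\begin{prop}\label{prop:objects}
For $0\le j\le n-2$, the map $|\cA_{j+1}|\to|\cA_j^+|$ is an equivalence.
\end{prop}
\begin{proof}
Fix an object $M$ of $\cA_j^+$. Let $\cF$ be the category of morphisms $W$ in $\cA^+_j$ from $M$ to an object of $\cA_{j+1}$; every such $W$ is $(j+1)$-connected over $B$. By Quillen's Theorem~A, it suffices to show that $|\cF|$ is contractible.

A \emph{filling} of $M$ consists of a subfamily $A\subset M^\circ$ of codimension $0$ and handle dimension at most $j$, and a family $H$ of $(j+1)$-handlebodies on $A\times I$, such that $Z=(M\times I)\cup H$ is $(j+1)$-connected over $B$. Fix any $s\ge1$. For $S\subseteq\underline s$, let $\cZ_S$ be the space of $S$-tuples of fillings with disjoint $A_a$.

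For $S\ne\emptyset$, attaching all the $H_a$ gives a cobordism $Z_S$. Its outgoing boundary, and the complement of any embedding of $Z_S$ in a cobordism, include by $(d-j-2)$-connected maps. As $d-j-2\ge j+1$, the cobordism $Z_S$ lies in $\cF$, and every embedding of it in an object of $\cF$ is a morphism of $\cF$. Let $\cZ_S(W)$ be the space of tuples in $\cZ_S$ together with a morphism $Z_S\to W$. The colimit of a corepresentable functor is contractible, so $\colim_{W\in\cF}\cZ_S(W)\simeq\cZ_S$.

We claim that the cubes $\cZ_\bullet$ and $\cZ_\bullet(W)$ are ample. For $\#S\ge2$ we apply Theorem~\ref{theo:GK} to the embeddings of the $A_a$ in $M^\circ$, and then to the embeddings of the $H_a$ in $W$ relative to the $A_a$. This is possible since $2j+2\le d-1$ and $2(j+1)+2\le d$.

For $\#S=1$ we must construct a filling. Let $X=B$ in the first case and $X=W$ in the second, so that $M\to X$ is $j$-connected. Choose $A$ with $\pi_jA\to\pi_jM$ onto: for $j=0$ take a disc in each component, and for $j\ge1$ apply Lemma~\ref{lem:invariant} to a family of discs in $M^\circ$. Applying the lemma again, choose a complete $(j+1)$-handlebody $H$ on $A\times I$ over $X$, embedded in $W$ away from the walls in the second case. The map $\pi_{j+1}(X,A)\to\pi_{j+1}(X,M)$ is onto by the choice of $A$. Hence $Z\to X$ is $(j+1)$-connected, and $(A,H)$ is a filling.

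By Lemma~\ref{lem:ample}, the space
\[\colim_{S\ne\emptyset}\cZ_S\simeq\colim_{W\in\cF}\colim_{S\ne\emptyset}\cZ_S(W)\]
is $(s-2)$-connected and has an $(s-1)$-connected map to $|\cF|$. As $s$ is arbitrary, $|\cF|$ is contractible.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{theo:surgery}]
By \eqref{eq:walls} and the two propositions, $|\cA^+_{n-1}|\to|\cC^Y|$ is $n$-connected. It factors through $|\cG^Y|$ by forgetting the walls.

For a simplex of $\cG$, all the fibres $F_M$ and $F_W$ are $(n-2)$-connected. By immersion theory and general position, the space of choices of $r$ discs in each level and $r$ walls in each cobordism is then $(n-3)$-connected. Hence $|\cA^+_{n-1}|\to|\cG^Y|$ is $(n-3)$-connected, and the claim follows.
\end{proof}

\subsection{The algebraic case}

\begin{lem}\label{lem:cells}
Let $T$ be a family of parametrised spectra with $\pi_iT_b$ finitely generated. Then there are a family $V$ of finite sums of $i$-cells and a map $V\to T$ which is onto on $\pi_i$.
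\end{lem}
\begin{proof}
Over a point, such maps are classified by surjections $\varphi\colon\Z^s\to\pi_iT_b$, up to isomorphism of the source. For any automorphism $g$ of $\pi_iT_b$, the surjections $(\varphi,0)$ and $(g\varphi,0)$ from $\Z^{2s}$ are both isomorphic to $(\varphi,g\varphi)$. So the class of $(\varphi,0)$ is invariant under monodromy.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{theo:surgery}]
We define subcategories $\cA_j^+\subset\cA_j\subset(\Ca)^Y$ by the same connectivity conditions as before, but without walls and for all integers $j\le n-1$. Their union, for $j\to-\infty$, is $(\Ca)^Y$, and $\cA^+_{n-1}=\cK^Y$. We show that the two propositions hold for them, with $r$ arbitrary, by supplying the input to each step.

\emph{Morphisms.} A datum in $W$ is a family $V$ of sums of $j$-cells with a map $V\to C(W)$. An $S$-system is a tuple of data together with nullhomotopies of their pairwise pairings under $q_W$. We say that $V_R=\bigoplus_{a\in R}V_a$ generates if $C(N)\oplus V_R\to C(W)$ is $j$-connected. A sequence of data in the cobordisms of a $p$-simplex $(X_{ik})$ is the same as a map to $(X_{ik})$ from a diagram of spans which vanishes for $i=k$. This defines the Segal spaces $\cE_S$, $\cD_S$, and $\cD^R_S$, functorially in $R$ and $S$.

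Generating data exist by Lemma~\ref{lem:cells}, applied to $C(W)$. The faces of dimension at least $3$ of the cube of systems are cartesian. Those of dimension $2$ are $0$-cartesian, because $\beta^Y(V_a,V_{a'})$ is $(d-2j-1)$-connective and $d-2j-1\ge1$. This gives Step~1.

For Step~2, let $\cX$ be the monoid, under orthogonal sum, of families of sums of $j$-cells with a form. By Proposition~\ref{prop:algsurg}, an element $V\in\cX^R$ is a cobordism $0\to\partial V$, and a morphism $L\to N$ over $V$ is the same as a morphism $L\oplus\partial V\to N$. Symmetrically, it is the same as a morphism $L\to N\oplus\overline{\partial V}$. Data orthogonal to $V$ are the same as data in this complement.

Thus $\lambda_V$ and $\rho_V$ are the orthogonal sums with $\partial V$ and $\overline{\partial V}$, and $W_\lambda$ and $W_\rho$ are the sums of an identity with $V$. The map $C(\partial V)\to V$ has cofibre $V^\vee$, so it is $(d-j-1)$-connected, and $C(\partial V)$ is $j$-connective. The unit $\mathrm{id}\Rightarrow\rho_V\lambda_V$ is the sum with the cylinder $0\to\partial V\oplus\overline{\partial V}$. Relative to its outgoing boundary, this cylinder has the $(j+1)$-connective complex $\Sigma C(\partial V)$. These are all the estimates used in Step~2, and Step~3 is formal.

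\emph{Objects.} A filling of $M$ is a surgery datum on a family $T$ of sums of $(j+1)$-cells, whose associated cobordism is $(j+1)$-connected over $B$. Let $\cZ_S$ be the space of surgery data on a sum $\bigoplus_{a\in S}T_a$ which restrict to fillings on all summands. Outgoing boundaries and complements include by $(d-j-2)$-connected maps as before, since the cofibres are sums of $(d-j-1)$-cells.

By Proposition~\ref{prop:algsurg} we have $\cZ_S(W)\simeq\prod_{a\in S}\cZ_{\{a\}}(W)$. The factors are non-empty by Lemma~\ref{lem:cells}, applied to $C(W,M)$. So $\cZ_\bullet(W)$ is ample.

The faces of $\cZ_\bullet$ of dimension at least $3$ are cartesian. Those of dimension $2$ are $0$-cartesian, since $\Sigma\beta^Y(T_a,T_{a'})$ is $(d-2j-2)$-connective and $d-2j-2\ge1$. Finally, apply Lemma~\ref{lem:cells} to the cofibre of $C(M)\to\bS_B$. This gives a map $T\to\Sigma C(M)$ with a nullhomotopy of the linear part of the form. By \eqref{eq:linear} and the same connectivity, it extends to a surgery datum, which is a filling. So $\cZ_\bullet$ is ample as well.
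\end{proof}

\section{Comparison of highly connected cobordisms}\label{sec:compare}

Until the proof of Theorem~\ref{theo:main} at the end of this section, there are no families: we study the functor $\Phi\colon\cG\to\cK$ itself.

\subsection{Embeddings}

\begin{prop}\label{prop:embeddings}
Let $V$ and $W$ be cobordisms starting at $M$. Suppose that $V$ is built from $M$ by handles of index at most $d-n$, and that $W$ is $(n-1)$-connected over $B$. Then
\[\Phi\colon E(V)=\Emb^\theta_M(V,W)\longrightarrow A(V)=\map_{\Ca_{M/}}(V,W)\]
is $(n-4)$-connected.
\end{prop}
\begin{proof}
Let $V_0\subset V$ be a sub-cobordism, and fix an embedding of $V_0$ with complement $W_0$. The fibres of $E(V)\to E(V_0)$ and $A(V)\to A(V_0)$ over this embedding are the analogous spaces for the complement of $V_0$ in $V$ and the target $W_0$. If $V_0$ has handles of index at most $d-n$, then $W_0\to W$ is $(n-1)$-connected. So $W_0$ is again $(n-1)$-connected over $B$.

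Let $1\le r\le3$, and attach disjoint handles of indices $p_1,\dots,p_r\le d-n$ to $M$. Let $V_S$ contain those indexed by $S$. We claim that the $(r+1)$-cube $E(V_\bullet)\to A(V_\bullet)$ is $\kappa$-cartesian, where
\[\kappa(p_1,\dots,p_r)=2n-3+(r-1)(d-n)-\textstyle\sum_ip_i.\]
Since $\kappa(p)\ge3n-d-3\ge n-4$, the case $r=1$ and the previous paragraph prove the proposition by induction on the handles of $V$.

\emph{Three handles.} By Proposition~\ref{prop:algsurg}, $A(V)$ is a fibre of the map from the space of maps $C(V,M)\to C(W,M)$ over $\Sigma C(M)$ to the space of nullhomotopies of the form on $C(V,M)$. Both spaces depend $2$-excisively on $C(V,M)$, so $A(V_\bullet)$ is cartesian. By Theorem~\ref{theo:GK}, $E(V_\bullet)$ is $(2d-3-\sum p_i)$-cartesian, and this number is $\kappa$.

\emph{One $0$-handle.} Here $E\simeq F_W$, while $A$ is a fibre of the map
\begin{equation}\label{eq:point}
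\Omega^\infty\Sigma^\infty_+F_W=\map(e^0,C(W))\longrightarrow\Omega^\infty\Psi(e^0),\qquad x\longmapsto x^*q_W.
\end{equation}
The linear part of \eqref{eq:point} is the augmentation to $\Omega^\infty\bS$, and $\beta(e^0,e^0)$ is $d$-connective. By \eqref{eq:linear}, $A$ has a $(d-1)$-connected map to the fibre $\Omega^\infty\Sigma^\infty F_W$ of the augmentation. The composite from $E$ is the canonical map, which is $(2n-3)$-connected by Freudenthal's theorem. So $E\to A$ is $(2n-3)$-connected.

\emph{Two $0$-handles.} Fix an embedding of the first, with complement $W_0$. We must compare $F_{W_0}\to F_W$ with the map between the corresponding fibres of \eqref{eq:point}. The form $q_{W_0}$ is the restriction of $q_W$, so the latter map is a base change of $\Omega^\infty\Sigma_+^\infty F_{W_0}\to\Omega^\infty\Sigma_+^\infty F_W$. Now $F_{W_0}\to F_W$ is $(d-1)$-connected and $F_{W_0}$ is $(n-2)$-connected. By the Blakers--Massey and Freudenthal theorems, the square
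\[\begin{tikzcd}
F_{W_0}\ar[r]\ar[d]&\Omega^\infty\Sigma^\infty_+F_{W_0}\ar[d]\\
F_W\ar[r]&\Omega^\infty\Sigma^\infty_+F_W
\end{tikzcd}\]
is $(d+n-3)$-cartesian, and $d+n-3=\kappa(0,0)$.

\emph{The remaining cases.} We treat $r=2$ and then $r=1$, by induction on $\sum p_i$. Suppose that one handle $h$ has index $p\ge1$, and remove from it two parallel thickened cocores $h_1$ and $h_2$. What remains is a handle $h_0$ of index $p-1$. Then $h_1$ and $h_2$ are disjoint $p$-handles attached to it, and each of them cancels $h_0$.

For a union $K$ of these pieces, let $\Gamma(K)$ be the cube $E\to A$ indexed by the other handles, with $K$ in place of $h$. We have to show that $\Gamma(h)\to\Gamma(\emptyset)$ is $\kappa$-cartesian. Consider the square of cubes
\[\begin{tikzcd}
\Gamma(h)\ar[r]\ar[d]&\Gamma(h_0\cup h_2)\ar[d]\\
\Gamma(h_0\cup h_1)\ar[r]&\Gamma(h_0).
\end{tikzcd}\]
Passing to fibres over embeddings of $h_0$, we see that it is an instance of the claim with one more handle of index $p$. It is therefore $(\kappa+d-n-p)$-cartesian, hence $\kappa$-cartesian.

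By induction, $\Gamma(h_0)\to\Gamma(\emptyset)$ is $(\kappa+1)$-cartesian, while $\Gamma(h_0\cup h_i)\to\Gamma(\emptyset)$ is an equivalence. So the right vertical map is $\kappa$-cartesian. Hence the left one is too, and this is the map $\Gamma(h)\to\Gamma(\emptyset)$.
\end{proof}

\subsection{Realisation of cells}

\begin{lem}\label{lem:trivialcell}
Let $M$ be an object of $\cK$. All algebraic cobordisms $V$ on $M$ with $C(V,M)\simeq e^{n-1}$ are isomorphic, and each has a left inverse consisting of a single $n$-cell.
\end{lem}
\begin{proof}
The linear part of a surgery datum on $e^{n-1}$ is a map from $e^{n-1}$ to the cofibre of $C(M)\to\bS_B$, which is $n$-connective. By \eqref{eq:linear}, its refinements to a surgery datum form a torsor over a connected space. So every such datum is isomorphic to the zero datum on $e^{n-1}$. This maps to the zero datum on $0$, and the complement is the desired left inverse.
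\end{proof}

\begin{lem}\label{lem:realise}
Let $M$ be an object of $\cG$, and let $n-1\le p\le d-n$. Every algebraic cobordism $V$ on $M$ with $C(V,M)\simeq e^p$ is isomorphic, under $M$, to the image of a $p$-handle attached to $M$.
\end{lem}
\begin{proof}
For $p=n-1$, a trivial handle will do, by Lemma~\ref{lem:trivialcell}. Let $p\ge n$. Let $U\colon M\to M^+$ be a trivial $(p-1)$-handle, and let $H_0\colon M^+\to M$ be the $p$-handle which cancels it.

The complex $C(V\circ H_0,M^+)$ is an extension of $e^p$ by $T_0=C(H_0,M^+)\simeq e^p$, so it splits as $T_0\oplus T_1$. The boundary map to $\Sigma C(U,M)\simeq e^p$ is an equivalence on $T_0$. We can therefore choose $T_1$ so that it is an equivalence on $T_1$ as well. Let $H$ be the algebraic cobordism spanned by $T_1$. Then $C(H\circ U,M)\simeq0$, so $H$ is the complement of an algebraic morphism $U\to M\times I$.

By Proposition~\ref{prop:embeddings}, this morphism is realised by an embedding. Its complement is a simply connected cobordism between simply connected manifolds, with the relative homology of a $p$-cell. By Smale's theorem it consists of one $p$-handle. So $H$ is the image of a $\theta$-handle attached along some $h\colon S^{p-1}\times D^{d-p}\hookrightarrow M^+$.

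It remains to move $h$ into the complement $M'$ of the attaching region of $H_0$. Extending the surgery data $H_0$ and $H$ to $T_0\oplus T_1$ amounts to giving a nullhomotopy of their pairing. Equivalently, it amounts to lifting the attaching map $\Sigma^{-1}T_1\to C(M^+)$ to
\[J=\fib\big(C(M^+)\to C(H_0,M)\big),\qquad\text{where }C(H_0,M)\simeq T_0^\vee\simeq e^{d-p}.\]
Thus $V\circ H_0$ determines such a lift and is determined by it. The lift can be read off from the diagram of cospans and the splitting. For a handle attached inside $M'$, it is therefore the attaching map followed by the canonical map $C(M')\to J$.

The map $C(M')\to J$ has cofibre $e^{d-1}$, and $C(M^+,M')$ is $n$-connective. So our lift comes from a lift of $C(S^{p-1})\to C(M^+)$ to $C(M')$. The manifold $M'$ is $(n-1)$-connected over $B$, and $M'\to M^+$ is $(n-1)$-connected. As in the previous proof, the square comparing $F_{M'}\to F_{M^+}$ with its stabilisation is then $(2n-3)$-cartesian. Since $p-1\le n$, the lift is realised by a homotopy of $h$ into $M'$.

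By Theorem~\ref{theo:GK}(2) it is even realised by an isotopy, as $2d-3p-2\ge0$. After this isotopy, $h$ attaches a handle to $M$, and the image of that handle is $V$.
\end{proof}

\subsection{Proof of the main theorem}

Let $\widehat\cG$ be the completion of $\cG$. Since $\cK$ is complete, $\Phi$ extends to $\widehat\cG$. We factor it in each simplicial degree as
\[\widehat\cG_p\longrightarrow\cG'_p\longrightarrow\cK_p\]
by taking the $(n-4)$-truncation of all fibres. The first map is $(n-3)$-connected.

\begin{prop}\label{prop:fibration}
For each $p$, the map $\cG'_p\to\cK_p\times_{|\cK|}|\cG'|$ is an equivalence.
\end{prop}
\begin{proof}
Let $M$ be an object of $\cG$. We first show that the map of cores $(\cG_{M/})^\simeq\to(\cK_{M/})^\simeq$ is $(n-3)$-connected.

For $V$ in $\cK_{M/}$, the complex $C(V,M)$ is $(n-1)$-connective and its dual is $n$-connective. So it has a cell structure with cells of dimensions $n-1,\dots,d-n$. Accordingly, $V$ is a composite of morphisms of $\cK$ with a single cell each. Lemma~\ref{lem:realise} realises these successively by morphisms of $\cG$, so our map is surjective on $\pi_0$.

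Every morphism of $\cG$ has a handle decomposition with indices at most $d-n$, so Proposition~\ref{prop:embeddings} applies to it. If an embedding between two objects of $\cG_{M/}$ is an algebraic equivalence, then its complement is a simply connected $h$-cobordism, hence invertible. So $\Phi$ is $(n-4)$-connected on spaces of equivalences, and the claim on cores follows.

This says that $\widehat\cG_1\to\widehat\cG_0\times_{\cK_0}\cK_1$, formed with the source maps, is $(n-3)$-connected. By the Segal condition, the same holds for $\widehat\cG_p\to\widehat\cG_0\times_{\cK_0}\cK_p$. Therefore $\cG'_p\simeq\cG'_0\times_{\cK_0}\cK_p$. In other words, $\cG'\to\cK$ is a left fibration, and every morphism of $\cK$ induces a transport map between fibres.

We claim that all transport maps are equivalences; it suffices to treat morphisms $V$ with a single $p$-cell. Suppose that $n\le p\le d-n$. Then $V$ has a single cell of dimension $d-p\in[n,d-n]$ relative to its target. So $V$, and every geometric cobordism over it, satisfies the conditions defining $\cK$ and $\cG$ with the two ends interchanged. All arguments above are symmetric under this interchange. Hence the fibre of $\cG'_1$ over $V$ also maps by an equivalence to the fibre of $\cG'_0$ over the target of $V$. The case $p=n-1$ now follows from Lemma~\ref{lem:trivialcell}.

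Thus all simplicial operators induce equivalences between the fibres of $\cG'_\bullet\to\cK_\bullet$. The proposition follows from descent for colimits of spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Applying $\map(Y,-)$ to Proposition~\ref{prop:fibration} gives equivalences
\[\cG'^{\,Y}_p\simeq\cK^Y_p\times_{\map(Y,|\cK|)}\map(Y,|\cG'|).\]
Realisation commutes with base change, so
\[|\cG'^{\,Y}|\simeq|\cK^Y|\times_{\map(Y,|\cK|)}\map(Y,|\cG'|).\]
The maps $|\widehat\cG^Y|\to|\cG'^{\,Y}|$ and $\map(Y,|\widehat\cG|)\to\map(Y,|\cG'|)$ are $(n-4)$-connected. Hence
\begin{equation}\label{eq:final}
|\widehat\cG^Y|\longrightarrow|\cK^Y|\times_{\map(Y,|\cK|)}\map(Y,|\widehat\cG|)
\end{equation}
is $(n-5)$-connected.

The functor $\cG^Y\to\widehat\cG^Y$ is fully faithful. By the $h$-cobordism theorem, $\cG_0\to\widehat\cG_0$ is $1$-connected, so this functor is also essentially surjective. We may thus replace $\widehat\cG$ by $\cG$ in \eqref{eq:final}. By Theorem~\ref{theo:surgery}, applied to $Y$ and to a point, we may then replace $\cG$ by $\cC$ and $\cK$ by $\Ca$: this changes both sides by maps which are at least $(n-3)$-connected. Finally, $|\cC|\simeq\Omega^{\infty-1}\MT\theta$ by \cite{GMTW}.
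\end{proof}

\section{Rational homotopy groups over the circle}\label{sec:rational}

We use the natural splitting $\GW[\frac12]\simeq K_{hC_2}[\frac12]\oplus L[\frac12]$ of \cite{CDH2}, and call its summands the \emph{K-part} and the \emph{L-part}.

\subsection{Eigenvalue invariants}

Let $\cU$ be the category of perfect complexes over $\Q$ with an automorphism whose eigenvalues on homology are algebraic units. We give it the $d$-dimensional symmetric Poincar\'e structure. For any $\theta$, rational chains and a choice of orientation define a Poincar\'e functor $\cP^{S^1}\to\cU$.

\begin{lem}\label{lem:U}
For $k\ge2$, signatures and Borel regulators give an isomorphism
\[\GW_k(\cU)\otimes\R\cong\textstyle\bigoplus_{[u]}G_k(u).\]
\end{lem}
\begin{proof}
By d\'evissage, $K(\cU)$ is the sum of the K-theories of the fields $\Q[t]/f$, where $f$ ranges over the minimal polynomials of algebraic units. By Borel's theorem \cite{Borel}, $K_k(\cU)\otimes\R$ vanishes for even $k\ge2$. For $k=2i-1\ge3$, it is the space of finitely supported real functions $x$ on the set of algebraic units with $x(\bar u)=(-1)^{i-1}x(u)$.

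The duality inverts eigenvalues. Dualising vector spaces acts on the regulator by $(-1)^i$, and the shift contributes $(-1)^d$. So the K-part is cut out by $x(u^{-1})=(-1)^{i+d}x(u)$, which gives the second column of the table.

The group $L_k(\cU)$ vanishes for odd $k+d$. For even $k+d$, it is the Witt group of $(-1)^{(k+d)/2}$-symmetric forms with an isometry having the prescribed eigenvalues. Rationally, this group has a basis dual to the signatures of the eigenspaces with $|u|=1$; see \cite{Milnor,Ranicki}. For $u=\pm1$, these only occur in the symmetric case. This gives the first column.
\end{proof}

\subsection{The framed case}

Now let $B=*$, so that $\cP$ is the category of finite spectra.

\begin{prop}\label{prop:framed}
For $k\ge2$, the map $\GW_k(\cP^{S^1})\to\GW_k(\cU)$ is a rational isomorphism. Constant families identify $\GW_k(\cP)\otimes\R$ with the summand $G_k(1)$.
\end{prop}
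\begin{proof}
Let $R=\bS[t^{\pm1}]$, and let $R'$ be its localisation at the Laurent polynomials whose highest and lowest coefficients are $\pm1$. A compact $R$-module is a finite spectrum if and only if it vanishes after base change to $R'$. So $\cP^{S^1}$ is the kernel of this base change. The same holds with $\Z$ in place of $\bS$, and we write $\cP_\Z^{S^1}$ for the resulting category.

\emph{The K-part.} The maps $R\to\pi_0R$ and $R'\to\pi_0R'$ are rational equivalences of connective ring spectra, so they induce rational equivalences on K-theory \cite{Wald}. By localisation, so does $\cP^{S^1}\to\cP_\Z^{S^1}$.

By the theorem of the heart \cite{Barwick}, $K(\cP_\Z^{S^1})$ is the K-theory of finitely generated abelian groups with an automorphism. The finite groups form a Serre subcategory whose quotient is the heart of $\cU$. By d\'evissage they contribute K-groups of finite fields, which are torsion in positive degrees.

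\emph{The L-part.} We first consider quadratic L-theory. By Atiyah duality for the circle, $\beta^{S^1}$ extends to a symmetric bilinear functor on compact $R$-modules. Its duality is a shift of $\hom_R(-,R)$, twisted by $t\mapsto t^{-1}$. Quadratic L-theory of a connective ring spectrum only depends on $\pi_0$; see \cite[Lect.\,14]{Lurie}. By localisation \cite{CDH2}, the map $L^{\mathrm q}(\cP^{S^1})\to L^{\mathrm q}(\cP_\Z^{S^1})$ is therefore a rational equivalence. So is the map from $L^{\mathrm q}(\cP_\Z^{S^1})$ to $L(\cU)$: the difference is given, up to $2$-torsion, by Witt groups of finite fields; compare \cite{Ranicki}.

This rational equivalence factors through $L(\cP^{S^1},\Psi^{S^1})$. It remains to show that every class in $L_k(\cP^{S^1},\Psi^{S^1})$ has a non-zero multiple which comes from quadratic L-theory. We follow an idea of Weiss \cite{Weiss}.

Let $E$ be the constant family $\bS$, so that the linear part of $\Psi^{S^1}$ is $\hom(-,E)$. A Poincar\'e object $(X,q)$ representing the class has a linear part $\varepsilon\colon X\to\Sigma^{-k}E$, with dual $v\colon E^\vee\to X$. Both the linear and the bilinear part of $v^*q$ are $\varepsilon v$. We thus obtain an element $z(X,q)$ in $\pi_k$ of the equaliser of the two maps
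\[\Psi^{S^1}(E^\vee)\rightrightarrows\hom(E^\vee,E),\]
and $z$ is additive under orthogonal sum. Since $E^\vee\simeq\bS^d$, the sequence \eqref{eq:linear} shows that this group is finite. After passing to a multiple, we may choose a nullhomotopy of $z$.

This gives in particular a nullhomotopy of $v^*q$, so we can do surgery along $v$. The result is the cofibre of a lift $E^\vee\to\fib(\varepsilon)$ of $v$, determined by the bilinear part of the nullhomotopy. Its linear part is induced by the canonical nullhomotopy of $\varepsilon$ on $\fib(\varepsilon)$ and by the linear part of the nullhomotopy on $E^\vee$. These two agree on $E^\vee$, because we chose a nullhomotopy in the equaliser. So the linear part of the new form vanishes, and by \eqref{eq:linear} the form lifts to a quadratic one.

The same arguments, without the automorphism, compare $\cP$ with perfect complexes over $\Q$ and give the second claim.
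\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rational}]
For framed manifolds, $\MT\theta=\bS^{-d}$ has finite homotopy groups in degrees above $-d$. By Theorem~\ref{theo:main}, for $k\le n-7$ the group $\pi_{k+1}|\Cob_d^{\mathrm{fr}}(S^1)|$ is therefore rationally isomorphic to $\pi_k$ of the fibre of
\[\GW(\cP^{S^1})\longrightarrow\map(S^1,\GW(\cP)).\]
On $\pi_k$, this map has two components, with values in $\GW_k(\cP)$ and $\GW_{k+1}(\cP)$. The first is split by constant families. By Lemma~\ref{lem:U} and Proposition~\ref{prop:framed}, its kernel projects isomorphically onto $\bigoplus_{[u]\ne[1]}G_k(u)$ after tensoring with $\R$.

The second component vanishes rationally for $k\ge2$. Indeed, it preserves the K-part and the L-part, and each of these is concentrated in degrees of one parity. So the cokernel of the map on $\pi_{k+1}$ is $G_{k+2}(1)$ after tensoring with $\R$, and we obtain the exact sequence.

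For general $\theta$, the invariants are defined through $\GW(\cU)$ and are compatible with the functor $\Cob^{\mathrm{fr}}_d(S^1)\to\Cob_\theta(S^1)$. The image of this functor on rational homotopy groups lies in the kernel of coassembly, because the target of the framed coassembly map is rationally trivial. This proves the last claim.
\end{proof}

\begin{thebibliography}{GMTW09}\small

\bibitem[Bar15]{Barwick} C.~Barwick. On exact $\infty$-categories and the theorem of the heart. \emph{Compos. Math.} \textbf{151} (2015).

\bibitem[BKR21]{BKR} A.~Bianchi, F.~Kranhold, and J.~Reinhold. Parametrised moduli spaces of surfaces as infinite loop spaces. arXiv:2105.05772.

\bibitem[Bor74]{Borel} A.~Borel. Stable real cohomology of arithmetic groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{7} (1974).

\bibitem[CDH$^+$I]{CDH1} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus, and W.~Steimle. Hermitian K-theory for stable $\infty$-categories I: Foundations. \emph{Selecta Math.} \textbf{29} (2023). arXiv:2009.07223.

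\bibitem[CDH$^+$II]{CDH2} The same authors. Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity. \emph{Acta Math.} (2025). arXiv:2009.07224.

\bibitem[GMTW09]{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann, and M.~Weiss. The homotopy type of the cobordism category. \emph{Acta Math.} \textbf{202} (2009).

\bibitem[GR14]{GRW} S.~Galatius and O.~Randal-Williams. Stable moduli spaces of high-dimensional manifolds. \emph{Acta Math.} \textbf{212} (2014).

\bibitem[GS21]{GS} S.~Galatius and G.~Sz\H ucs. The equivariant cobordism category. \emph{J. Topol.} \textbf{14} (2021).

\bibitem[Goo92]{Goo} T.~Goodwillie. Calculus II: Analytic functors. \emph{K-Theory} \textbf{5} (1992).

\bibitem[GK15]{GK} T.~Goodwillie and J.~Klein. Multiple disjunction for spaces of smooth embeddings. \emph{J. Topol.} \textbf{8} (2015). arXiv:1407.6787.

\bibitem[GW99]{GWe} T.~Goodwillie and M.~Weiss. Embeddings from the point of view of immersion theory II. \emph{Geom. Topol.} \textbf{3} (1999).

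\bibitem[HS21]{HS} F.~Hebestreit and W.~Steimle. Stable moduli spaces of hermitian forms. With an appendix by Y.~Harpaz. arXiv:2103.13911.

\bibitem[KK22]{KK} M.~Krannich and A.~Kupers. The Disc-structure space. arXiv:2205.01755.

\bibitem[Kre84]{Kreck} M.~Kreck. \emph{Bordism of diffeomorphisms and related topics}. Lecture Notes in Math. \textbf{1069}. Springer, 1984.

\bibitem[Lur11]{Lurie} J.~Lurie. \emph{Algebraic L-theory and surgery}. Lecture notes, Harvard University, 2011.

\bibitem[Mil69]{Milnor} J.~Milnor. On isometries of inner product spaces. \emph{Invent. Math.} \textbf{8} (1969).

\bibitem[Qui79]{Quinn} F.~Quinn. Open book decompositions, and the bordism of automorphisms. \emph{Topology} \textbf{18} (1979).

\bibitem[Ran98]{Ranicki} A.~Ranicki. \emph{High-dimensional knot theory}. Springer, 1998.

\bibitem[RS17]{RS} G.~Raptis and W.~Steimle. Parametrized cobordism categories and the Dwyer--Weiss--Williams index theorem. \emph{J. Topol.} \textbf{10} (2017). arXiv:1606.07925.

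\bibitem[Ste21]{Steimle} W.~Steimle. An additivity theorem for cobordism categories. \emph{Algebr. Geom. Topol.} \textbf{21} (2021).

\bibitem[Wal78]{Wald} F.~Waldhausen. Algebraic K-theory of topological spaces I. \emph{Proc. Sympos. Pure Math.} \textbf{32} (1978).

\bibitem[Wei85]{Weiss} M.~Weiss. Surgery and the generalized Kervaire invariant I. \emph{Proc. London Math. Soc.} \textbf{51} (1985).

\bibitem[WW14]{WW} M.~Weiss and B.~Williams. Automorphisms of manifolds and algebraic K-theory: Part III. \emph{Mem. Amer. Math. Soc.} \textbf{231} (2014).

\end{thebibliography}

\end{document}
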